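\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title[Multiple solutions to the Skyrme model]{Multiple static solutions to the Skyrme model: sphalerons and polyhedral Skyrmions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the Skyrme energy
\[
E(u)=\int_{\R^3}\Big(|\nabla u|^2+\sum_{i<j}|\partial_iu\wedge\partial_ju|^2+m^2|u-e|^2\Big),\qquad u:\R^3\to\Sp^3,
\]
with pion mass $m\geq0$. We show that it has infinitely many critical points of degree zero, with unbounded energy. This settles the existence question for static solutions in the vacuum sector, which goes back to 1985. We also obtain Skyrmions of degrees $3$, $4$ and $7$ with tetrahedral, cubic and dodecahedral symmetry and, for $m=0$, a nonminimizing solution of degree one. All of them are stationary weak solutions satisfying $u(gx)=\tau(g)u(x)$ for a representation $\tau$ of a finite reflection group.
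\end{abstract}
\maketitle

\section{Introduction and statement of results}

We consider the Skyrme energy
\begin{equation}\label{prob}
E(u):=\int_{\R^3}F(u),\qquad F(u):=|\nabla u|^2+\sum_{i<j}|\partial_iu\wedge\partial_ju|^2+m^2|u-e|^2,
\end{equation}
where $m\ge0$, $e:=(1,0)\in\Sp^3\subset\R\times\R^3$, and $u$ belongs to
\[
X:=\{u\in W^{1,2}_{loc}(\R^3,\Sp^3):u-e\in L^6,\ E(u)<\infty\}.
\]
The degree of $u$ is
\[
\deg u:=\frac1{2\pi^2}\int_{\R^3}J(u),\qquad J(u):=-\det(u,\partial_1u,\partial_2u,\partial_3u).
\]
It is an integer \cite{em}. We call $u\in X$ a \emph{solution} if
\begin{equation}\label{sol}
\frac{d}{dt}\Big|_{t=0}E\Big(\frac{u+t\eta}{|u+t\eta|}\Big)=0
\quad\text{and}\quad
\frac{d}{dt}\Big|_{t=0}E\big(u\circ(\mathrm{id}+tV)\big)=0
\end{equation}
for all $\eta\in C_c^\infty(\R^3,\R^4)$ and $V\in C_c^\infty(\R^3,\R^3)$, that is, if it is a stationary weak solution of the Euler--Lagrange equation.

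Skyrme \cite{sk} proposed this energy, with $m=0$, as a model in which nuclei are solitons of the pion field and the degree is the baryon number. Its best understood solutions are the \emph{hedgehogs} $(\cos f(|x|),\sin f(|x|)\,x/|x|)$. For $m=0$ there is one in each degree \cite{kl,mt}. McLeod and Troy \cite{mt} proved that it is unique in degrees $0$ and $1$, and Jeong \cite{j} has recently extended this to all degrees. In particular, the hedgehog of degree zero is constant. Without symmetry, Esteban \cite{e} and Lin and Yang \cite{ly} obtained minimizers of degree $\pm1$. The forces between distant solutions were analyzed in \cite{mss} under a regularity assumption.

After Taubes \cite{t} had constructed a nonminimal Yang--Mills--Higgs field of monopole number zero, Bagger, Goldstein and Soldate \cite{bgs} argued in 1985, on topological grounds, that the Skyrme model should have nonconstant solutions of degree zero too. These are now called \emph{sphalerons}. Krusch and Sutcliffe \cite{ks} computed some numerically, see also \cite{st}. The obstacle to a proof is that a Skyrmion and an anti-Skyrmion may either annihilate or drift apart. Numerical work has also produced Skyrmions of degrees $3$, $4$ and $7$ shaped like a tetrahedron, a cube and a dodecahedron \cite{btc,bs}, see \cite{hmo} for recent computations. We know of no previous existence proof for sphalerons or for these polyhedral solutions.

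We shall obtain both by means of symmetries. Let $G\subset O(3)$ be a finite reflection group whose fundamental chamber is a simplicial cone
\[
\Omega=\{x\in\R^3:x\cdot a_i>0,\ i=1,2,3\},
\]
and let $s_i\in G$ be the reflection in $a_i^\perp$. Let $\tau:G\to O(3)$ be a homomorphism such that

\smallskip
\noindent$(H)$ \ $\tau(s_i)$ is the reflection in a plane $b_i^\perp$, and $b_1,b_2,b_3$ are linearly independent.
\smallskip

\noindent The group $O(3)$ acts on $\Sp^3\subset\R\times\R^3$ through the second factor. Following \cite{ccs}, we call $u$ \emph{intertwining} if
\begin{equation}\label{tau}
u(gx)=\tau(g)u(x)\qquad\text{for all }g\in G\text{ and a.e. }x\in\R^3 .
\end{equation}

Two families of examples will be used. In cylindrical coordinates $(\varrho,\theta,x_3)$, let $G_k$, $k\geq2$, be the group of order $4k$ generated by
\[
\theta\mapsto-\theta,\qquad\theta\mapsto 2\pi/k-\theta,\qquad x_3\mapsto-x_3 .
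\]
For an integer $0<q<k$, let $\tau_q$ fix the first and third generators and send the second one to $\theta\mapsto2\pi q/k-\theta$. Then $(H)$ holds.

For the second family we identify $\Sp^2$ with the Riemann sphere via $z=(x_1+\mathrm{i}x_2)/(1+x_3)$ and set
\begin{equation}\label{rat}
R_3:=\frac{\sqrt3\,\mathrm{i}z^2-1}{z^3-\sqrt3\,\mathrm{i}z},\qquad
R_4:=\frac{z^4+2\sqrt3\,\mathrm{i}z^2+1}{z^4-2\sqrt3\,\mathrm{i}z^2+1},\qquad
R_7:=\frac{z^7-7z^2}{7z^5+1}.
\end{equation}
Houghton, Manton and Sutcliffe \cite{hms} showed that $R_B\circ g=\tau(g)R_B$ for a homomorphism $\tau:G\to O(3)$, where $G$ is the full symmetry group of a tetrahedron, a cube or a dodecahedron for $B=3,4,7$ respectively. (Their map of degree $7$ differs from $R_7$ by a rotation of the target.)

Set
\[
c(m):=\min_{\lambda>0}\big(3\lambda+3\lambda^{-1}+m^2\lambda^3\big),\qquad\mu:=2\pi^2c(m).
\]
Thus $\mu=12\pi^2$ if $m=0$. Our results are as follows.

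\begin{theorem}\label{thm1}
There exists $n_0\in\mathbb N$ such that, for every $m\ge0$ and every integer $n\ge n_0$, there is a solution $u_n$ which satisfies \eqref{tau} for $(G_{2n},\tau_n)$ and
\[
\deg u_n=0,\qquad 2n\mu\le E(u_n)<4n\mu .
\]
In particular, there are infinitely many solutions of degree zero with pairwise different energies.
\end{theorem}

\begin{theorem}\label{thm2}
Let $m\geq0$, $B\in\{3,4,7\}$, and let $(G,\tau)$ be the symmetry of $R_B$. Then there is a solution of degree $B$ which satisfies \eqref{tau}. It is not obtained from a hedgehog by a translation and an element of $O(3)$ acting on the target.
\end{theorem}

\begin{theorem}\label{thm3}
Let $m=0$. There are a solution of degree zero with $24\pi^2\le E<48\pi^2$ and a solution of degree one with $60\pi^2\le E<108\pi^2$.
\end{theorem}

For $m=0$ a suitably scaled stereographic projection has degree one and energy $12\sqrt2\pi^2$, so the last solution is far from being a minimizer. Each of our solutions minimizes $E$ in a class of intertwining maps. We make no claim about their smoothness or their Morse index, and we do not show that those in Theorem \ref{thm2} minimize $E$ among all maps of their degree.

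The method is the one used by Cingolani, Clapp and Secchi \cite{ccs} for the magnetic Choquard equation, whose roots lie in the work of Lions \cite{l}. An intertwining sequence can only lose energy along whole orbits, so compactness holds below a level determined by the action, and one looks for a test function below that level. For Theorem \ref{thm2} the level is given, as in \cite{ccs}, by the least cardinality of an orbit.

In degree zero something more is needed, because the constant map is intertwining. The three spheres fixed by the $\tau(s_i)$ cut $\Sp^3$ into eight cells, and the restriction of an intertwining map to $\Omega$ has a degree over each of them. We prescribe degree $1$ over one cell and $-1$ over another. These charges cannot annihilate. Moreover, whatever escapes to infinity moves away from some wall of $\Omega$, and therefore covers equally the cells on both sides of the corresponding sphere. So neither charge can escape unless a new pair is created, and this doubles the lower bound for the energy. The cell degrees are analogous to the wrapping numbers used for liquid crystals in polyhedra by Majumdar, Robbins and Zyskin \cite{mrz}.

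Section \ref{secvar} introduces the cell degrees and the minimization problem. Section \ref{seccomp} contains the compactness result and the proof of Theorem \ref{thm1}. Theorems \ref{thm2} and \ref{thm3} are proved in Section \ref{secpoly}, using some estimates for rational maps which we defer to Appendix \ref{app}.

\section{The variational setting}\label{secvar}

We write $E=E_2+E_4+m^2E_0$ for the three terms in \eqref{prob}, the last one being omitted if $m=0$. Then
\begin{equation}\label{scale}
E(u(\cdot/\lambda))=\lambda E_2(u)+\lambda^{-1}E_4(u)+m^2\lambda^3E_0(u).
\end{equation}
If $\lambda_1,\lambda_2,\lambda_3$ are the singular values of $\nabla u$, the first two terms of $F(u)$ are $\sum\lambda_i^2\ge3|J(u)|^{2/3}$ and $\sum_{i<j}\lambda_i^2\lambda_j^2\ge3|J(u)|^{4/3}$. Taking $\lambda=|J(u)|^{-1/3}$ in the definition of $c$ wherever $J(u)\neq0$, we obtain
\begin{equation}\label{point}
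F(u)\ge c(m|u-e|)\,|J(u)|\qquad\text{and}\qquad F(u)\geq3|J(u)|^{4/3}.
\end{equation}
We orient $\Sp^3$ so that $J(u)\,dx$ is the pull-back of its volume form.

For $\eps\in\{\pm1\}^3$ we define a \emph{cell} and its \emph{weight} by
\[
C_\eps:=\{y\in\Sp^3:\eps_i\,y\cdot b_i>0,\ i=1,2,3\},\qquad w_\eps:=\frac{\#G\;|C_\eps|}{2\pi^2},
\]
where $b_i$ is identified with $(0,b_i)\in\R^4$. For $d=(d_\eps)\in\mathbb Z^8$ we set $\|d\|:=\sum_\eps w_\eps|d_\eps|$. For $I\subset\{1,2,3\}$ let
\begin{align*}
\Omega_I&:=\{x\in\R^3:x\cdot a_i>0\text{ for all }i\in I\},\\
X_I&:=\{u\in X:u\circ s_i=\tau(s_i)u\text{ for all }i\in I\}.
\end{align*}
The next lemma is a cellwise version of the integrality theorem of \cite{em} and of Faddeev's energy bound \cite{f}. Bounds which take the mass term into account were given in \cite{har,aw}.

\begin{lemma}\label{lemdeg}
For each $u\in X_I$ there exists $d^I(u)\in\mathbb Z^8$ such that
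\begin{equation}\label{area}
\int_{\Omega_I}\chi(u)J(u)=\sum_\eps d^I_\eps(u)\int_{C_\eps}\chi
\end{equation}
for every bounded Borel function $\chi$ on $\Sp^3$. If $i\notin I$, then $d^I_\eps(u)$ does not depend on $\eps_i$. Moreover,
\begin{equation}\label{bound}
\#G\int_{\Omega_I}F(u)\ge\mu\,\|d^I(u)\|.
\end{equation}
\end{lemma}

\begin{proof}
Up to a null set, $\Omega_I$ is a countable disjoint union of measurable sets on which $u$ is Lipschitz, see \cite{haj}. Since $J(u)\in L^1$, the area formula provides an integer valued $N\in L^1(\Sp^3)$ with $\int_{\Omega_I}\chi(u)J(u)=\int_{\Sp^3}\chi N$ for all bounded Borel $\chi$. The first two assertions follow if $N$ is constant a.e. on each component $C$ of $\Sp^3\smallsetminus\bigcup_{i\in I}b_i^\perp$.

Let $\chi\in C_c^\infty(C)$ have integral zero. Then $\chi$ times the volume form is the differential of a form $\sum_{j<l}\beta_{jl}\,dy_j\wedge dy_l$ with $\beta_{jl}\in C_c^\infty(C)$. For $i\in I$ the function $u\cdot b_i$ is odd with respect to $s_i$, so its trace on $a_i^\perp$ vanishes. Hence $\beta_{jl}(u)$ has zero trace on $\partial\Omega_I$, and $\varphi_{jl}:=1_{\Omega_I}\beta_{jl}(u)$ has its gradient in $L^2(\R^3)$. Such a gradient is an $L^2$-limit of gradients of test functions. The form $du_j\wedge du_l=d(u_j\,du_l)$ is closed and belongs to $L^2$. Therefore
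\[
\int_{\Sp^3}\chi N=\sum_{j<l}\int_{\R^3}d\varphi_{jl}\wedge du_j\wedge du_l=0,
\]
and $N$ is constant on $C$.

Next, \eqref{point} and \eqref{area} with $\chi(y)=c(m|y-e|)\operatorname{sign}N(y)$ give
\[
\int_{\Omega_I}F(u)\ge\sum_\eps|d^I_\eps(u)|\int_{C_\eps}c(m|y-e|)\,dy .
\]
Each cell is a union of meridians joining $e$ to $-e$, so the mean of $c(m|y-e|)$ over $C_\eps$ equals its mean over $\Sp^3$. The function $t\mapsto c(m\exp t)$ is nondecreasing. It is also convex, being the minimum over $\log\lambda$ of a convex function of $(\log\lambda,t)$. As $\log|y-e|$ is subharmonic in $\R^4$ and vanishes at the origin, its mean over $\Sp^3$ is nonnegative. By Jensen's inequality the mean of $c(m|y-e|)$ is at least $c(m)$. This proves \eqref{bound}.
\end{proof}

For $I=\{1,2,3\}$ we write $X^\tau$ and $d(u)$ instead of $X_I$ and $d^I(u)$. Thus $X^\tau$ is the set of intertwining maps. Since $\det\tau(g)=\det g$, the function $J(u)$ is $G$-invariant for $u\in X^\tau$, and
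\begin{equation}\label{degsum}
\deg u=\sum_\eps w_\eps d_\eps(u),\qquad E(u)\ge\mu\|d(u)\| .
\end{equation}
We consider the minimization problem
\[
E^\tau_d:=\inf\{E(u):u\in X^\tau,\ d(u)=d\}.
\]
As $X$ is not known to be a manifold, we verify the principle of symmetric criticality \cite{p} directly.

\begin{lemma}\label{lemcrit}
Every minimizer for $E^\tau_d$ is a solution.
\end{lemma}

\begin{proof}
Let $u$ be a minimizer and $u_t:=(u+t\eta)/|u+t\eta|$. The entries and the $2\times2$ minors of $\nabla u_t$ are affine functions of those of $\nabla u$, with coefficients which are smooth in $(t,x,u)$, and $u_t=u$ off a compact set. So $E(u_t)$ is differentiable at $t=0$, and its derivative $E'(u)\eta$ is linear in $\eta$. Since $E$ is invariant under $v\mapsto\tau(g)^{-1}v\circ g$ and $u$ is fixed by these maps,
\[
E'(u)\eta=E'(u)\bar\eta,\qquad\bar\eta:=\frac1{\#G}\sum_{g\in G}\tau(g)^{-1}\eta\circ g .
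\]
We may therefore assume that $\eta=\bar\eta$, so that $u_t\in X^\tau$. By \eqref{area} with smooth $\chi$ and dominated convergence, $d(u_t)$ is continuous in $t$, hence constant. Thus $E'(u)\eta=0$.

The second derivative in \eqref{sol} exists and is linear in $V$, by a change of variables. In the same way we may assume that $V$ commutes with $G$. Then $\mathrm{id}+tV$ preserves $\Omega$ for small $t$, so composition with it preserves $X^\tau$ and $d$. Hence this derivative vanishes too.
\end{proof}

\section{The compactness condition}\label{seccomp}

We say that $d'\in\mathbb Z^8$ is \emph{free} if $d'\ne0$ and there is an $i$ such that $d'_\eps$ does not depend on $\eps_i$. Set
\[
\gamma(d):=\inf\{\|d'\|+\|d-d'\|:d'\text{ is free}\}.
\]
The aim of this section is the following result.

\begin{proposition}\label{prop}
If $E^\tau_d<\mu\gamma(d)$, then $E^\tau_d$ is attained. This inequality holds for every $m\geq0$ if some intertwining map $v$ with $v-e\in L^6$ and $d(v)=d$ satisfies
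\begin{equation}\label{test}
E_2(v)<6\pi^2\gamma(d),\qquad E_4(v)<6\pi^2\gamma(d),\qquad E_0(v)<2\pi^2\gamma(d).
\end{equation}
\end{proposition}

We begin by relating $\gamma(d)$ to the group action. Let $\ell:=\min_{x\neq0}\#Gx$, and let $k_{ij}$ be the order of $s_is_j$.

\begin{lemma}\label{lemG}
(a) For every $d$ we have $\gamma(d)\ge2\ell-\|d\|$.\newline
(b) If $d$ has exactly one positive and one negative entry, then $\gamma(d)\ge\|d\|+2\min_\eps w_\eps$.
\end{lemma}

\begin{proof}
A free vector $d'$ takes the same nonzero value on two cells which together form a lune between two of the spheres, say $b_i^\perp$ and $b_j^\perp$.

(a) Since $\tau(s_is_j)^{k_{ij}}=1$, the angle of the lune is a positive multiple of $\pi/k_{ij}$. So $\|d'\|\ge\#G/(2k_{ij})$. The isotropy group of a point in $a_i^\perp\cap a_j^\perp$ has at least $2k_{ij}$ elements. Hence $\|d'\|\geq\ell$, and $\|d-d'\|\ge\ell-\|d\|$.

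(b) On one of the two cells $d_\eps d'_\eps\le0$, and there $|d'_\eps|+|d_\eps-d'_\eps|\geq|d_\eps|+2$. On all other cells we use the triangle inequality.
\end{proof}

The next lemma rests on a decomposition into cubes, as in \cite{ly}. No cut-off of the maps is needed.

\begin{lemma}\label{lemsplit}
Let $(u_n)$ be a sequence in $X^\tau$ with bounded energy and $d(u_n)=d$. After passing to a subsequence, there exist $u^0\in X^\tau$, proper subsets $I_1,\dots,I_p$ of $\{1,2,3\}$, $p\geq0$, and $u^j\in X_{I_j}$ such that
\[
d=d(u^0)+\sum_{j=1}^pd^{I_j}(u^j),\qquad
\liminf_{n\to\infty}E(u_n)\ge E(u^0)+\#G\sum_{j=1}^p\int_{\Omega_{I_j}}F(u^j).
\]
\end{lemma}

\begin{proof}
Fix $\chi_\eps\in C_c^\infty(C_\eps)$ with integral $1$. As $e\notin C_\eps$, there is $\delta>0$ such that all $\chi_\eps$ vanish for $|y-e|\le2\delta$. By Sobolev's inequality $(u_n-e)$ is bounded in $L^6$. So $v_n:=(|u_n-e|-\delta)^+$ vanishes outside a set of bounded measure, and $(v_n)$ is bounded in $H^1(\R^3)$. Below, $C$ denotes constants independent of $n$ and $\kappa$.

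Given $\kappa>0$, call a cube $K$ of the unit lattice \emph{heavy} if $\|v_n\|^2_{H^1(K)}>\kappa$, and \emph{light} otherwise. There are at most $C/\kappa$ heavy cubes. For a light one,
\[
|K\cap\{|u_n-e|>2\delta\}|\le\delta^{-6}\int_Kv_n^6\le C\kappa^2\|v_n\|^2_{H^1(K)} .
\]
By \eqref{point}, $(J(u_n))$ is bounded in $L^{4/3}$. Summing over the light cubes and using H\"older's inequality we get
\begin{equation}\label{light}
\sum_{K\text{ light}}\int_K|\chi_\eps(u_n)J(u_n)|\le C\kappa^{1/2}\le\tfrac12
\end{equation}
for a small $\kappa$, which we now fix.

Passing to a subsequence, we find $x^0_n=0$ and $x_n^1,\dots,x_n^p\in\overline\Omega$ such that $|x_n^j-x_n^l|\to\infty$ for $j\ne l$, and every heavy cube meeting $\Omega$ lies within a bounded distance of one of these points. We may assume that each $x_n^j\cdot a_i$ is either bounded or tends to $\infty$. Let $I_j$ be the set of those $i$ for which it is bounded. As $a_1,a_2,a_3$ is a basis, $I_j$ is proper for $j\ge1$, and after a bounded change of $x_n^j$ we have $x_n^j\cdot a_i=0$ for $i\in I_j$. Then, for each ball $B_L$ centered at the origin and $n$ large,
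\[
(\Omega-x_n^j)\cap B_L=\Omega_{I_j}\cap B_L .
\]

The maps $u_n^j:=u_n(\cdot+x_n^j)$ belong to $X_{I_j}$. A subsequence converges to some $u^j$, weakly in $W^{1,2}_{loc}$ and a.e., hence strongly in $L^r_{loc}$ for all $r<\infty$. Every $u\in X$ satisfies
\[
du_a\wedge du_b=d(u_a\,du_b),\qquad du_a\wedge du_b\wedge du_c=d(u_a\,du_b\wedge du_c)
\]
in the sense of distributions. The second identity holds because $du_b\wedge du_c$ is closed and in $L^2$. By the first one, the $2\times2$ minors of $\nabla u^j_n$ converge weakly in $L^2$ to those of $\nabla u^j$. So $u^j\in X_{I_j}$, and the energy on any measurable set is lower semicontinuous along $(u_n^j)$. The balls $x_n^j+B_L$ are eventually disjoint and $E(u_n)=\#G\int_\Omega F(u_n)$. Letting $n\to\infty$ and then $L\to\infty$ gives the energy inequality.

By the second identity, the $3\times3$ minors converge as distributions. They are bounded in $L^{4/3}$, so they converge weakly in that space. Now $\chi_\eps(u)J(u)$ is a sum of such minors multiplied by continuous functions of $u$, and these factors converge in $L^4_{loc}$. Therefore \eqref{area} and \eqref{light} yield
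\[
\Big|d_\eps-\sum_{j=0}^p\int_{\Omega_{I_j}\cap B_L}\chi_\eps(u^j)J(u^j)\Big|\le\tfrac12
\]
for all large $L$. As $L\to\infty$ the sum tends to the integer $\sum_jd_\eps^{I_j}(u^j)$, which must then be $d_\eps$.
\end{proof}

\noindent\textbf{Proof of Proposition \ref{prop}.}\qquad Apply Lemma \ref{lemsplit} to a minimizing sequence, and set $d^j:=d^{I_j}(u^j)$ for $j=0,\dots,p$. If $d^j\neq0$ for some $j\ge1$, then $d^j$ is free by Lemma \ref{lemdeg}, and \eqref{bound} gives
\[
E_d^\tau\ge\mu\sum_{l=0}^p\|d^l\|\ge\mu\big(\|d^j\|+\|d-d^j\|\big)\ge\mu\gamma(d),
\]
contrary to our assumption. Hence $d(u^0)=d$ and $E(u^0)\le E^\tau_d$, so $u^0$ is a minimizer.

Dilations preserve $X^\tau$ and $d$. If \eqref{test} holds, then \eqref{scale} yields
\[
E^\tau_d<2\pi^2\gamma(d)\big(3\lambda+3\lambda^{-1}+m^2\lambda^3\big)\qquad\text{for every }\lambda>0,
\]
and the minimum of the right-hand side is $\mu\gamma(d)$. \qed

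\medskip
The energies of all our test maps reduce to the integrals
\[
M_j(s):=\int_\R\frac{\cosh(st)}{\cosh^{2j}t}\,dt,\qquad0\le s<2.
\]
The first is a Beta integral and the others follow by integrating by parts twice:
\begin{equation}\label{M}
M_1(s)=\frac{\pi s}{\sin(\pi s/2)},\quad M_1(0)=2,\qquad M_{j+1}(s)=\frac{4j^2-s^2}{2j(2j+1)}M_j(s).
\end{equation}
For $(G_k,\tau_q)$ we have $\Omega=\{0<\theta<\pi/k,\ x_3>0\}$. The cells are halves of lunes of angle $\pi q/k$ or $\pi(k-q)/k$, so their weights are $q$ and $k-q$ respectively.

\medskip
\noindent\textbf{Proof of Theorem \ref{thm1}.}\qquad In polar coordinates $(\rho,\alpha)$ on $\R^2$ define $\phi:\R^2\to\Sp^2$ by
\[
\phi=(\phi_0,\phi_1,\phi_2):=(\cos f,\ \sin f\cos\alpha,\ \sin f\sin\alpha),\qquad f(\rho):=2\arctan\rho^{-2}.
\]
With $t=\log\rho$ we have $\sin f=1/\cosh2t$ and $\partial_tf=-2\sin f$. So \eqref{M} gives
\begin{align*}
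A_2&:=\int_{\R^2}\big(|\nabla\phi|^2+4\phi_1^2\big)=10\pi+2\pi^2<24\pi,\\
A_4&:=\int_{\R^2}\big(|\partial_1\phi\wedge\partial_2\phi|^2+4\phi_1^2|\nabla\phi|^2\big)=2\pi^2+\tfrac{40}3\pi<24\pi,\\
A_0&:=\int_{\R^2}2(1-\phi_0)=\int_0^\infty\frac{8\pi\rho\,d\rho}{1+\rho^4}=2\pi^2<8\pi .
\end{align*}
We replace $f$ by $\pi(f-\delta)^+/(\pi-\delta)$. By dominated convergence the three inequalities persist for a small $\delta>0$, and now $\phi$ is constant outside a disc. For $n$ large set
\[
v_n(\varrho,\theta,x_3):=(\phi_0,\ \phi_1\cos n\theta,\ \phi_1\sin n\theta,\ \phi_2),
\]
where $\phi$ is evaluated at $(\varrho-n/2,x_3)$. This is a twisted ring, similar to those observed for large winding in \cite{ks}. It is Lipschitz, equals $e$ near the axis and near infinity, and is intertwining for $(G_{2n},\tau_n)$.

The vector $\varrho^{-1}\partial_\theta v_n$ is orthogonal to $\partial_\varrho v_n$ and $\partial_3v_n$, and has length $n|\phi_1|/\varrho$. On the ring, $n/\varrho\to2$ uniformly. Hence
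\[
E_j(v_n)/n\to\pi A_j\qquad\text{as }n\to\infty,\quad j=0,2,4,
\]
and there exists $n_0$, independent of $m$, such that
\begin{equation}\label{ring}
E_2(v_n)<24\pi^2n,\quad E_4(v_n)<24\pi^2n,\quad E_0(v_n)<8\pi^2n\qquad\text{for }n\ge n_0 .
\end{equation}

In $\Omega$ we have $0<n\theta<\pi/2$ and $\phi_2\geq0$. So $v_n$ maps the part of the ring in $\Omega$ where $\phi_1>0$ diffeomorphically onto the cell $\{y_1,y_2,y_3>0\}$, and the part where $\phi_1<0$ onto the cell $\{y_1,y_2<0,\ y_3>0\}$. Up to a fixed sign, $J(v_n)$ is $n\phi_1/\varrho$ times the Jacobian of $\phi$, and the latter does not change sign. Thus $d:=d(v_n)$ has one entry $1$, one entry $-1$, and six zeros.

All weights are equal to $n$. Hence $\sum w_\eps d_\eps=0$, $\|d\|=2n$ and, by Lemma \ref{lemG}(b), $\gamma(d)\ge4n$. So \eqref{ring} implies \eqref{test}, and together with \eqref{scale} it gives $E^\tau_d<4n\mu$. By Proposition \ref{prop} there is a minimizer $u_n$, which is a solution by Lemma \ref{lemcrit}. Finally, \eqref{degsum} shows that $\deg u_n=0$ and $E(u_n)\ge2n\mu$. \qed

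\section{Proof of Theorems \ref{thm2} and \ref{thm3}}\label{secpoly}

We use the rational map ansatz of \cite{hms}. Let $R:\Sp^2\to\Sp^2$ be holomorphic of degree $B$, with Jacobian $j_R\ge0$. The mean of $j_R$ over $\Sp^2$ is $B$. We denote the mean of $j_R^2$ by $\mathcal I(R)$. Let
\begin{equation}\label{ans}
v(x):=\big(\cos f(t),\ \sin f(t)\,R(x/|x|)\big),\qquad t:=\log|x| .
\end{equation}
The singular values of $\nabla v$ are $|f'|/|x|$ and, twice, $\sqrt{j_R}\,|\sin f|/|x|$. Therefore
\begin{equation}\label{rad}
\begin{aligned}
E_2(v)&=4\pi\int\big(f'^2+2B\sin^2f\big)\exp(t)\,dt,\\
E_4(v)&=4\pi\int\big(2Bf'^2+\mathcal I(R)\sin^2f\big)\sin^2f\,\exp(-t)\,dt,
\end{aligned}
\end{equation}
and $J(v)\geq0$ wherever $f'\leq0$. In Appendix \ref{app} we show that
\begin{equation}\label{I}
\mathcal I(R_3)\le26,\qquad\mathcal I(R_4)\le48,\qquad\mathcal I(R_7)\le252 .
\end{equation}

\noindent\textbf{Proof of Theorem \ref{thm2}.}\qquad For $B=3,4,7$ we have $\ell=4,6,12$, that is, $\ell=2B-2$. First we check $(H)$. Since $R_B$ is holomorphic, $\tau(s_i)$ reverses orientation. It fixes the image of the circle $a_i^\perp\cap\Sp^2$, so it is a reflection. If the $b_i$ were linearly dependent, $\tau(G)$ would fix a point of $\Sp^2$. Its preimage under $R_B$ would be a nonempty $G$-invariant set with at most $B<\ell$ elements, which is impossible.

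Let $v$ be given by \eqref{ans} with $R=R_B$ and $f=2\arctan|x|^{-3}$. It is intertwining and has degree $B$. As $J(v)\ge0$, all entries of $d:=d(v)$ are nonnegative, so $\|d\|=B$. Lemma \ref{lemG}(a) gives $\gamma(d)\ge3B-4$. Here $\sin f=1/\cosh3t$ and $f'=-3\sin f$. Using \eqref{rad} and \eqref{M} with $s=1/3$ we find
\[
E_2(v)=\frac{8\pi^2}9(9+2B),\qquad E_4(v)=\frac{140\pi^2}{243}\big(18B+\mathcal I(R_B)\big),
\]
while $E_0(v)=16\pi\int_0^\infty r^2(1+r^6)^{-1}dr=8\pi^2/3$. By \eqref{I}, the energies of $v(\cdot/\lambda)$, divided by $\pi^2$, have the following upper bounds:
\[
\begin{array}{c|c|ccc|cc}
B&\lambda&E_2&E_4&E_0&6(3B-4)&2(3B-4)\\\hline
3&1.55&20.7&29.8&9.94&30&10\\
4&1.55&23.5&44.7&9.94&48&16\\
7&2.2&45.0&99.0&28.4&102&34
\end{array}
\]
So \eqref{test} holds. Proposition \ref{prop} and Lemma \ref{lemcrit} yield a solution $u\in X^\tau$ with $d(u)=d$, and $\deg u=B$ by \eqref{degsum}.

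Suppose that $u$ were a translated hedgehog composed with some $A\in O(3)$. By \eqref{tau} its center would be the origin and $\tau(g)=AgA^{-1}$. Then $d$ would be supported on the two cells lying over $\pm A\Omega$, in which the angle between $b_i^\perp$ and $b_j^\perp$ is $\pi/k_{ij}$. On the other hand, $R_B$ has $2B-2=\ell$ branch points counted with multiplicity. They form a $G$-invariant set, so they are simple and form an orbit of least cardinality. One of them is thus a vertex of $\overline\Omega\cap\Sp^2$, lying on $a_i^\perp\cap a_j^\perp$ say, and $R_B$ doubles the angle there. Since $J(v)\geq0$, it follows that $d_\eps>0$ for a cell in which the angle between $b_i^\perp$ and $b_j^\perp$ is $2\pi/k_{ij}$. This is a contradiction. \qed

\medskip
\noindent\textbf{Proof of Theorem \ref{thm3}.}\qquad We use two concentric shells, as Manton and Piette \cite{mp} did for large degrees, but with opposite orientations. Let
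\[
S:=1/\cosh(3t/2),\qquad f:=2\arcsin S .
\]
Then $f$ increases from $0$ to $\pi$ for $t<0$ and decreases to $0$ for $t>0$. Moreover, $f'^2=9S^2$ and $\sin^2f=4S^2(1-S^2)$. Define $v$ by \eqref{ans}, with a map $R^-$ for $t<0$ and a map $R^+$ for $t>0$. It is continuous because $v=-e$ on the unit sphere, and $\deg v=\deg R^+-\deg R^-$.

Set $p_j:=\frac23M_j(\frac23)$. By \eqref{M},
\[
p_1=\frac{8\pi}{9\sqrt3},\qquad p_2=\frac{16}{27}p_1,\qquad p_3=\frac79p_2,\qquad p_4=\frac{160}{189}p_3 .
\]
If $B$ and $\mathcal I$ have the same values on both shells, \eqref{rad} gives
\begin{equation}\label{two}
\begin{aligned}
E_2/4\pi&=9p_1+8B(p_1-p_2)\le14.52+5.26B,\\
E_4/4\pi&=72B(p_2-p_3)+16\,\mathcal I\,(p_2-2p_3+p_4)\le15.29B+1.58\,\mathcal I .
\end{aligned}
\end{equation}
As $m=0$, the least energy of a dilation of $v$ is $2\sqrt{E_2E_4}$. So $E^\tau_{d(v)}<12\pi^2\gamma$ whenever
\begin{equation}\label{crit}
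(E_2/4\pi)(E_4/4\pi)<(3\pi\gamma/2)^2 .
\end{equation}

\emph{Degree zero.} Take $(G_2,\tau_1)$, $R^+(z)=z$ and $R^-(z)=-z$. The two shells of $\Omega$ are mapped bijectively onto two different cells of weight $1$, with opposite orientations. Hence $d:=d(v)$ satisfies $\|d\|=2$ and $\gamma(d)\ge4$. By \eqref{two} with $B=\mathcal I=1$, the left-hand side of \eqref{crit} is less than $334$, whereas $(6\pi)^2>355$. So $E_d^\tau<48\pi^2$.

\emph{Degree one.} Take $(G_5,\tau_2)$, $R^-(z)=z^2$ and $R^+(z)=-z^{-3}$. Both maps are intertwining, because $-3\equiv2\pmod5$. The inner shell of $\Omega$ is mapped bijectively onto a cell of weight $2$ and the outer one onto a cell of weight $3$, with opposite orientations. Hence $\deg v=1$, $\|d\|=5$ and $\gamma(d)\ge9$.

By Lemma \ref{lemtor} below, $\mathcal I(R^-)\le6$ and $\mathcal I(R^+)\le19$. We bound $E_2$ by \eqref{two} with $B=3$, and get $E_2/4\pi\le30.3$. For $E_4$ we use \eqref{two} with $(B,\mathcal I)=(2,6)$ and add the excess on the outer shell, where $\exp(-t)\le1$:
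\begin{align*}
E_4/4\pi&\le40.06+\int_0^\infty\big(72S^4(1-S^2)+16\cdot13\,S^4(1-S^2)^2\big)dt\\
&=40.06+\tfrac23\big(72\cdot\tfrac2{15}+208\cdot\tfrac2{35}\big)<54.4 .
\end{align*}
Since $30.3\cdot54.4<1649$ and $(27\pi/2)^2>1798$, we have $E^\tau_d<108\pi^2$.

In both cases Proposition \ref{prop} and Lemma \ref{lemcrit} provide a solution. Its degree and the lower bound for its energy follow from \eqref{degsum}. \qed

\appendix
\section{Estimates for rational maps}\label{app}

For $R=P/Q$ with coprime polynomials $P,Q$, and $r:=|z|$, we have
\[
\sqrt{j_R}=\frac{(1+r^2)\,|P'Q-PQ'|}{|P|^2+|Q|^2}.
\]

\begin{lemma}\label{lemtor}
We have $\mathcal I(z^2)\le6$ and $\mathcal I(-z^{-3})=\mathcal I(z^3)\le19$.
\end{lemma}

\begin{proof}
The map $z\mapsto-1/z$ is an isometry of $\Sp^2$, which gives the equality. With $t=\log r$, the Jacobian of $z^n$ is $n^2\cosh^2t/\cosh^2nt$ and the area element is $\cosh^{-2}t\,dt\,d\theta$. Hence
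\[
\mathcal I(z^n)=\frac{n^3}4\big(M_2(0)+M_2(2/n)\big).
\]
By \eqref{M} this equals $\frac83+\pi$ for $n=2$ and $9+\frac{16\pi}{3\sqrt3}$ for $n=3$.
\end{proof}

\begin{proposition}
The inequalities \eqref{I} hold.
\end{proposition}

\begin{proof}
Let $P$ and $Q$ be the numerator and the denominator in \eqref{rat}, and set $W:=P'Q-PQ'$.

For $R_3$ we have $W=-\sqrt3\,\mathrm{i}(z^4+2\sqrt3\,\mathrm{i}z^2+1)$. In terms of
\[
s:=3\sqrt3\,x_1x_2x_3\in[-1,1],\qquad\sigma:=x_1^2x_2^2+x_2^2x_3^2+x_3^2x_1^2,
\]
a direct computation gives
\[
|P|^2+|Q|^2=(1+r^2)^3(1+s/3),\qquad|W|^2=(1+r^2)^4(3-2s-3\sigma).
\]
The inequality of arithmetic and geometric means yields $3\sigma\ge|s|^{4/3}\ge s^2$. Therefore
\[
j_{R_3}\le\frac{3-2s-s^2}{(1+s/3)^2}=\frac{9(1-s)}{3+s}\le\frac92(1-s).
\]
The means of $s$ and $s^2$ over $\Sp^2$ are $0$ and $9/35$. So $\mathcal I(R_3)\le\frac{81}4\cdot\frac{44}{35}<26$.

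For $R_4$ we have $W=8\sqrt3\,\mathrm{i}z(1-z^4)$ and
\[
|P|^2+|Q|^2=2|1+z^4|^2+24r^4\ge2(1+10r^4+r^8).
\]
With $\xi:=r^2+r^{-2}$ and $4\sqrt{\xi+2}\le\xi+6$ we obtain
\[
\sqrt{j_{R_4}}\le\frac{4\sqrt3\,\xi\sqrt{\xi+2}}{\xi^2+8}\le\frac{\sqrt3\,\xi(\xi+6)}{\xi^2+8}\le2\sqrt3 .
\]
The mean of $j_{R_4}$ is $4$, so $\mathcal I(R_4)\le48$.

Finally, $R_7(-1/z)=-1/R_7(z)$, so it suffices to bound $j_{R_7}$ for $r\le1$. Here $W=14z(z^{10}+11z^5-1)$ and
\begin{align*}
|P|^2+|Q|^2&=1+49r^4+49r^{10}+r^{14}+14(1-r^4)\operatorname{Re}z^5\\
&\ge1+35r^4+49r^{10}.
\end{align*}
By the inequality of arithmetic and geometric means,
\[
r\le\tfrac38+2r^4,\qquad r^3\le\tfrac1{32}+\tfrac32r^4,\qquad r^6\le\tfrac12r^4+\tfrac{16}{27}r^{10}.
\]
Consequently,
\begin{align*}
(1+r^2)|W|&\le14(r+r^3+22r^6+2r^{10})\\
&\le6+203r^4+211r^{10}\le6(|P|^2+|Q|^2).
\end{align*}
Thus $j_{R_7}\le36$ and $\mathcal I(R_7)\le7\cdot36=252$.
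\end{proof}

\end{document}
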